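# A size-independent criterion for bubble-free synchronization in random oscillator networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nearly identical chaotic oscillators can desynchronize in bursts, known as bubbling, even when the master stability function predicts synchronization. A recent criterion for the bubble-free domain relies on finite simulations, an empirical threshold and a choice of metric. Here, we prove a criterion that needs none of these. For random networks of any density above the connectivity threshold, it keeps every node of the nonlinear network within a constant multiple of the mismatch from the network mean, for all time. Neither the constant nor the tolerated mismatch depends on the network size, and the attractor need not be hyperbolic. The resulting coupling threshold is sharp. We also prove that size independence can fail: on sparse graphs the same oscillators can be rearranged so that they bubble, and on very sparse graphs a random arrangement already does.

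## Introduction

The master stability function (MSF) reduces the stability of a synchronized network to the transverse Lyapunov exponents of a typical trajectory [1]. Atypical trajectories, such as unstable periodic orbits (UPOs), can remain transversely unstable when these exponents are negative. Small parameter mismatches then produce large desynchronization events, called *bubbling* [2–4].

Tirabassi, de Palma Aristides, Masoller and Gauthier [5] compared five criteria for the bubble-free domain in random networks of Rössler oscillators. They proposed that bubbling ends when the time window of largest transverse amplification becomes shorter than a system-dependent threshold. They also argued, from simulations and a linear estimate, that the domain hardly depends on the number of nodes $N$. They point out that their criterion depends on the metric and the observation time.

For a network of fixed size, it is known that the most unstable invariant measure decides asymptotic stability [2]. The difficulty is the size. Mode-by-mode estimates [1,6] control the root-mean-square error, whereas the nonlinearity acts on each node separately. Passing from one to the other costs a factor $\sqrt N$, so the guaranteed tolerance to mismatch vanishes in large networks.

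The closest rigorous result is that of Pereira, Eldering, Rasmussen and Veneziani [7]. They exclude bubbling for sufficiently strong coupling. Their bound on the average error has a size-independent constant, but their node-wise constant depends on the Laplacian eigenvectors. Related work treats nonidentical coupling functions on random graphs [8], and synchronization of all but a vanishing fraction of the nodes on quasirandom graphs [9].

This paper gives a node-wise, size-independent guarantee that holds down to the sharp coupling threshold. The proof combines the leave-one-out method of random matrix theory [10] with the squeezing argument used to bound attractor dimensions [11]. Squeezing shows that the states visited over an infinite time are approximated by polynomially many patterns. Leaving out one node shows that its neighbors are a fair sample of each pattern.

## Results

We consider the network

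$$\dot x_n=F(x_n,\mu_n)-KH\sum_m L_{nm}x_m,\qquad x_n\in\mathbb R^d. \tag{1}$$

Here $F$ is $C^2$, $\mu_n$ is the parameter mismatch of node $n$, and $H$ is any $d\times d$ matrix. The graph is undirected, with adjacency matrix $A$, degrees $k_n$ and Laplacian $L$, whose eigenvalues are $0=\gamma_1\le\gamma_2\le\dots\le\gamma_N$. Reference [5] treats $H=\mathbb 1$.

We assume that the flow $\phi^t$ of $F_0=F(\cdot,0)$ has a compact, invariant, asymptotically stable set $\Gamma$. We fix a compact neighborhood $U$ of $\Gamma$ inside its basin.

Let $s=N^{-1}\sum_nx_n$. We measure the error at the worst node,

$$E(t)=\max_n|x_n(t)-s(t)|,$$

which bounds the node-averaged error of Ref. [5]. A *bubble* is an excursion of $E$ above a level $c>0$ that does not shrink with the mismatch.

A list of mismatches $\mu_n$ and initial offsets $\xi_n$ has *size* at most $\varepsilon$ if $|\mu_n|,|\xi_n|\le\varepsilon$ for all $n$. Given the list, an *$\varepsilon$-start* is any initial state

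$$x_n(0)=s_0+\xi_n+\zeta_n,\qquad s_0\in U,\quad \sum_n|\zeta_n|^2\le\varepsilon^2 .$$

**The criterion:** Let $\Phi_\alpha(t,s_0)$ be the fundamental matrix of

$$\dot u=[DF_0(\phi^ts_0)-\alpha H]u, \tag{2}$$

and let $\mathcal A_\alpha(t)=\max_{s_0\in\Gamma}\|\Phi_\alpha(t,s_0)\|$ be the largest amplification over a window of length $t$. It is submultiplicative, so

$$\beta(\alpha)=\lim_{t\to\infty}\frac{\ln\mathcal A_\alpha(t)}{t}=\inf_{t>0}\frac{\ln\mathcal A_\alpha(t)}{t}. \tag{3}$$

The limit is independent of the metric. By the second expression, a single window with $\mathcal A_\alpha(t)<1$ certifies $\beta(\alpha)<0$. The criterion is

$$\boxed{\ \beta(\alpha)<0\quad\text{for all }\alpha\in[K\gamma_2,K\gamma_N].\ } \tag{4}$$

**Bubble-free behavior at every network size:** Let $G(N,p)$ be the random graph in which each link is present independently with probability $p$.

**Theorem 1.** *Let $I=[\alpha_-,\alpha_+]\subset(0,\infty)$ be an interval on which $\beta<0$, and let $\nu>0$. There are $M$ and $\varepsilon_0>0$, depending only on $F,H,\Gamma,U,I,\nu$, with the following property.*

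*Take any $N\ge2$, any $p$ with $Np\ge\ln N$, and any $0<\varepsilon\le\varepsilon_0$. Fix a list of size at most $\varepsilon$, and then draw the graph from $G(N,p)$. With probability at least $1-N^{-\nu}$,*

$$\sup_{t\ge0}E(t)\le M\varepsilon$$

*holds simultaneously for every $K$ with $[K\gamma_2,K\gamma_N]\subset I$ and every $\varepsilon$-start.*

The theorem covers mismatches drawn independently of the graph, as in Ref. [5]. The probability refers only to the wiring: a good graph has no exceptional $\varepsilon$-starts and no exceptional times. The sparse regime is relevant in practice, since 50 nodes at 11% link density have $Np\approx1.4\ln N$.

**Bubbling when the criterion is violated:** In a large network, one node with an unstable value of $Kk_n$ is enough.

**Theorem 2.** *Fix $\alpha,\alpha_+>0$ with $\beta(\alpha)>0$. There is $c>0$ such that, for every small $\varepsilon>0$, there is $\omega\in(0,\varepsilon]$ with the following property. Consider any graph and coupling with $K\le\omega$, $Kk_{\max}\le\alpha_+$, and $|Kk_n-\alpha|\le\omega$ for some node $n$.*

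*(a) For every list of size at most $\omega$, some $\varepsilon$-start gives $\sup_tE(t)>c$.*

*(b) Suppose that Eq. (2) has a positive Floquet exponent along a hyperbolic periodic orbit or hyperbolic equilibrium in $\Gamma$. Then the same conclusion holds for every list of size at most $\varepsilon$.*

**The coupling threshold:** As in Ref. [5], we use the coupling parameter $\sigma=K\gamma_2$.

**Corollary.** *Fix $\sigma>0$ and set $K=\sigma/\gamma_2$ on $G(N,p)$. Assume either that $H=\mathbb 1$ and $Np\ge b\ln N$ for some fixed $b>1$, or that $H$ is arbitrary and $Np/\ln N\to\infty$. With probability tending to one as $N\to\infty$:*

- *if $\beta(\sigma)<0$, the bound of Theorem 1 holds;*
- *if $\beta(\sigma)>0$, the conclusions of Theorem 2 hold with $\alpha=\sigma$, for each fixed small $\varepsilon$.*

For $H=\mathbb 1$ we have $\Phi_\alpha=e^{-\alpha t}D\phi^t$, so $\beta(\sigma)=\sigma_*-\sigma$. The sharp threshold is therefore

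$$\boxed{\ \sigma_*=\lim_{t\to\infty}\frac1t\ln\max_{s_0\in\Gamma}\|D\phi^t(s_0)\|.\ } \tag{5}$$

It is a property of one uncoupled oscillator, and it is at least as large as the exponent of every UPO in $\Gamma$.

**Dependence on placement and degree:** Theorem 1 needs the mismatches to be unrelated to the wiring, and it needs large enough degrees.

**Theorem 3.** *Suppose that $\Gamma$ contains a hyperbolic periodic orbit whose period has nonzero gradient in $\mu$ at $\mu=0$. Fix $\alpha_+>0$. There is $c>0$ such that the following holds for every fixed small $\varepsilon>0$.*

*Take any sequence of graphs with $N\to\infty$ and $Kk_{\max}\le\alpha_+$. Draw the $\mu_n$ independently and uniformly from the ball $|\mu|\le\varepsilon$. With probability tending to one:*

*(a) if $k_{\max}\le N^{o(1)}$, the oscillators can be reassigned to the nodes so that $E$ exceeds $c$ from an exactly synchronized initial state in $U$;*

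*(b) if $k_{\max}\le(\ln N)^{o(1)}$, this happens without reassignment.*

The hypothesis on the period holds, for example, for any hyperbolic UPO under a time-scale mismatch $F=(1+\mu)F_0$.

Theorems 1 and 3(a) both apply when $b\ln N\le Np\le N^{o(1)}$. In this range, the same oscillators on the same graph are bubble-free in a random arrangement and bubble in a chosen one. Hence no estimate that uses only the graph and the size of the mismatch can give Theorem 1.

## Discussion

Criterion (4) replaces the finite-time criterion of Ref. [5] by a proven one. It has no adjustable threshold, is independent of the metric, and holds for unlimited time. It applies to any smooth oscillator with an attracting set and to any coupling matrix, including those with a bounded stability window.

Our results also delimit the size independence reported in Ref. [5]. It holds for random networks down to logarithmic degree. It fails at degree $(\ln N)^{o(1)}$, even when criterion (4) is satisfied.

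Reference [5] observes no bubbles above $\sigma\approx0.125$, although a UPO remains transversely unstable up to $\sigma\approx0.175$. If that orbit is hyperbolic and lies in $\Gamma$, Theorem 2(b) shows that large random networks bubble from some initial states throughout this range. This is consistent with the simulations, because a finite run need not come near those states.

Our study has limitations. The constants are not numerical, so we do not certify a particular mismatch such as 0.5%. The existence of $\Gamma$ is an assumption that we do not verify for the Rössler system. Theorems 2 and 3 concern the worst node and suitably chosen initial states. They do not give the frequency of bubbles, their decay, or their visibility in the node average. The boundary case $\beta=0$ is not treated.

## Methods

### Model

Write $\eta_n=x_n-s$ and $\|\eta\|^2=N^{-1}\sum_n|\eta_n|^2$. Define

$$g_n=F(s+\eta_n,\mu_n)-F_0(s)-DF_0(s)\eta_n,\qquad \bar g=N^{-1}\sum_ng_n.$$

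Equation (1) becomes

$$\dot s=F_0(s)+\bar g,\qquad \dot\eta_n=DF_0(s)\eta_n-KH(L\eta)_n+g_n-\bar g. \tag{6}$$

On bounded sets, $|g_n|\le C(|\eta_n|^2+|\mu_n|)$. The derivatives of $g_n$ with respect to $s$ and $\eta_n$ are bounded by $C(|\eta_n|+|\mu_n|)$.

Constants $C,C_0,C_1,\dots$ never depend on $N$, $p$, $\varepsilon$ or the number $M$ chosen below. The *defect* of a curve $s(t)$ is $\sup|\dot s-F_0(s)|$.

### Contraction along approximate trajectories

**Lemma 1.** *There are a ball $B$ and $\rho_0>0$ such that every curve starting within $\rho_0$ of $U$, with defect at most $\rho_0$, stays in $B$. If $\beta<0$ on $I$, then $\rho_0$ can be chosen so that, along each such curve, the propagator of $\dot u=[DF_0(s(t))-\alpha H]u$ satisfies*

$$\|\Psi_\alpha(t,t')\|\le C_0e^{-a(t-t')},\qquad t\ge t',\ \alpha\in I, \tag{7}$$

*with constants $C_0,a>0$.*

*Proof.* Let $U'$ be a compact neighborhood of $U$ in the basin, and let $r>0$. Choose $r'\le r$ so that the $r'$-neighborhood of $\Gamma$ lies in $U'$ and its orbits stay within $r/2$ of $\Gamma$. Choose $T_1$ so that $\phi^{T_1}(U')$ lies within $r'/2$ of $\Gamma$.

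For small defect, Gronwall's inequality keeps a curve starting in $U'$ within $r'/2$ of the true orbit for a time $T_1$. By induction, the curve is bounded and stays within $r$ of $\Gamma$ for $t\ge T_1$.

Each $\alpha\in I$ has a window with $\mathcal A_\alpha<1$, and this persists for nearby $\alpha$. Compactness and submultiplicativity give one time $t_1$ with $\mathcal A_\alpha(t_1)\le1/4$ on all of $I$. For small $r$ and $\rho_0$, uniform continuity then gives $\|\Psi_\alpha(t+t_1,t)\|\le1/2$ for $t\ge T_1$. Multiplying these bounds proves Eq. (7). ∎

Call a graph and coupling *admissible* if $[K\gamma_2,K\gamma_N]\subset I$. The Rayleigh quotient of $KL$ at the vector with entries $\delta_{ni}-1/N$ shows that

$$\alpha_i:=\frac{N}{N-1}Kk_i\in I,\qquad\text{so}\quad Kk_i\le\alpha_+. \tag{8}$$

Put $\delta=M\varepsilon$ with $M\ge8$. We take $\varepsilon$ so small that $\delta^2\le\varepsilon$ and $\delta$ is below a fixed constant. A solution of an admissible network from an $\varepsilon$-start is *controlled* up to time $T$ if $E\le\delta$ on $[0,T]$. Initially $E\le4\varepsilon<\delta$.

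Along a controlled solution $|g_n|\le C\varepsilon$, so Lemma 1 applies to $s$. Expand $\eta$ in orthonormal eigenvectors of $L$. The linear part of the $\eta$-equation then obeys the bound (7) in the norm $\|\cdot\|$, on vectors of zero mean. Variation of constants gives

$$\|\eta(t)\|\le C_1\varepsilon. \tag{9}$$

It is essential that $C_1$ does not depend on $M$.

### Leaving out one node

Set $h=N^{-1/2}$. Fix a node $i$, all links that do not touch $i$, and an interval $[K_0,(1+h)K_0]$. The corresponding *class* consists of all admissible networks with these links and with $K$ in this interval. The links at $i$ are arbitrary.

For two states, put

$$X=|s-\tilde s|,\qquad Y=\|\eta-\tilde\eta\|/\delta .$$

Fix $\tau$ with $C_0e^{-a\tau}\le1/8$.

**Lemma 2.** *Take segments of two controlled solutions, possibly of different networks in the class, and measure time from the beginning of each segment. While both are defined and $t\le\tau$,*

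$$X(t)+Y(t)\le C_2\,[X(0)+Y(0)+h], \tag{10}$$

$$Y(\tau)\le\tfrac14Y(0)+C_2\,[X(0)+h], \tag{11}$$

*where $C_2\ge1$.*

*Proof.* The difference $\eta-\tilde\eta$ solves the linear equation of the first network with a forcing of zero mean. The forcing has three parts:

1. The term $[DF_0(s)-DF_0(\tilde s)]\tilde\eta$ has norm at most $C\delta X$.
2. The difference of the nonlinear terms has norm at most $C\delta(X+\delta Y)$.
3. The change of network contributes $-H(KL-\tilde K\tilde L)\tilde\eta$.

For the third part, write $KL-\tilde K\tilde L=(K-\tilde K)\tilde L+K(L-\tilde L)$. The first matrix has norm at most $h\alpha_+$. The second involves at most $k_i+\tilde k_i$ links, and each link changes two entries of the product by at most $2K\delta$. By Eq. (8),

$$\sum_n\big|\big(K(L-\tilde L)\tilde\eta\big)_n\big|\le4K\delta(k_i+\tilde k_i)\le12\alpha_+\delta .$$

The third part therefore has norm at most $C\delta h$. We obtain

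$$Y(t)\le C_0e^{-at}Y(0)+C\int_0^t(X+\delta Y+h),\qquad X(t)\le X(0)+C\int_0^t(X+\delta^2Y).$$

Gronwall's inequality gives Eq. (10). Inserting it into the second inequality gives $X(t)\le C[X(0)+\delta Y(0)+h]$. The first inequality then yields

$$Y(\tau)\le(1/8+C\delta)Y(0)+C[X(0)+h],$$

which is Eq. (11) for small $\delta$. ∎

### Counting the reachable states

Let $\mathcal R$ be the set of all states reached by controlled solutions in the class, at all times and from all $\varepsilon$-starts. By construction, $\mathcal R$ does not depend on the links at $i$.

**Lemma 3.** *The set $\mathcal R$ is a union of at most $N^{C_3}$ subsets, within each of which $Y\le C_4h$ for all pairs of states.*

*Proof.* Call a subset of $\mathcal R$ a *$\rho$-cell* if all its pairs satisfy $Y\le\rho$ and $X\le\rho/(8C_2)$. For $Z\subset\mathcal R$, let $S(Z)$ be the set of states that controlled solutions reach a time $\tau$ after passing through $Z$.

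Let $Z$ be a $\rho$-cell with $\rho\ge8C_2h$. By Lemma 2, pairs in $S(Z)$ satisfy $Y\le\rho/2$ and $X\le3C_2\rho$. Subdividing only the $d$-dimensional variable $s$, we find that

$$S(Z)\ \text{is a union of at most }Q\text{ cells of size }\rho/2, \tag{12}$$

where $Q$ depends only on $d$ and $C_2$. Put $\rho_*=C_4h$, with $C_4\ge8C_2$ chosen below, and $J=\lceil\log_2(2/h)\rceil$.

*Late times.* All pairs in $\mathcal R$ have $Y\le2$, and $s\in B$. So $\mathcal R$ is a union of at most $C$ cells of size 2. Apply Eq. (12) successively with $\rho=\max(2^{1-j},\rho_*)$, for $j=0,\dots,J-1$. This covers $S^J(\mathcal R)$ by $CQ^J$ cells of size $\rho_*$. Every state reached at a time $t\ge J\tau$ lies in $S^J(\mathcal R)$.

*Early times.* Any two $\varepsilon$-starts have $Y\le2h\varepsilon/\delta\le h$. Divide the initial means into $Ch^{-d}$ sets of diameter $h$, and divide $[0,\tau]$ into $Ch^{-1}$ intervals of length at most $h$. Equation (10), together with $|\dot s|\le C$ and $\|\dot\eta\|\le C\delta$, shows that each resulting group of states has $X+Y\le Ch$.

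Each group is thus a $\rho_*$-cell if $C_4$ is large enough. A state reached at a time $t<J\tau$ lies in the image of such a group under $S^j$, with $j=\lfloor t/\tau\rfloor<J$. By Eq. (12), these images are covered by $CJh^{-d-1}Q^J$ cells of size $\rho_*$.

Since $J=O(\ln N)$, the total number of cells is at most $N^{C_3}$. ∎

### Proof of Theorem 1

Write $\bar k=Np$. We choose a small number $\theta$, then $N_0$, then $M$, and finally $\varepsilon_0$. Suppose first that $N\ge N_0$.

*Range of the coupling.* By Chernoff's bound, the average degree is at least $\bar k/4$, except with probability $e^{-N(N-1)p/16}\le N^{-\nu}/2$. On this event, Eq. (8) gives

$$K\bar k\le4\alpha_+ \tag{13}$$

for every admissible $K$. Admissible couplings also lie in $[\alpha_-/N,\alpha_+]$. For large $N_0$, this range is covered by at most $N$ fixed intervals $[K_0,(1+h)K_0]$.

*Sampling the neighbors.* Fix $i$ and one of these intervals, and condition on the links that do not touch $i$. Choose a representative $\eta^*$ from each nonempty subset in Lemma 3. The links at $i$ are independent of these representatives. Therefore

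$$W=\sum_{m\ne i}A_{im}|\eta_m^*|/\delta$$

is a sum of independent variables with values in $[0,1]$. By Eq. (9), its mean is at most $\bar kC_1/M$. For $\theta M\ge eC_1$, Chernoff's bound gives

$$\Pr(W\ge\theta\bar k)\le\Big(\frac{eC_1}{\theta M}\Big)^{\theta\bar k}\le N^{-\theta\ln[\theta M/(eC_1)]}.$$

We choose $M$ so large that the last expression is at most $N^{-C_3-\nu-3}$. Take a union bound over nodes, intervals and representatives. With probability at least $1-N^{-\nu}$, Eq. (13) holds and every $W$ is below $\theta\bar k$. Fix such a graph.

Consider any state of a controlled solution on this graph, and any node $i$. The state belongs to the corresponding set $\mathcal R$, so some representative satisfies

$$\sum_m|\eta_m-\eta_m^*|^2\le N(C_4h\delta)^2=C_4^2\delta^2 .$$

The Cauchy–Schwarz inequality and Eqs. (8) and (13) give

$$K\sum_mA_{im}|\eta_m|\le K\theta\bar k\,\delta+K\sqrt{k_i}\,C_4\delta\le C\big(\theta+\bar k^{-1/2}\big)\delta. \tag{14}$$

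*Closing the estimate.* Since $\alpha_i-Kk_i=\alpha_i/N$, the equation of node $i$ reads

$$\dot\eta_i=[DF_0(s)-\alpha_iH]\eta_i+\frac{\alpha_i}{N}H\eta_i+KH\sum_mA_{im}\eta_m+g_i-\bar g .$$

Because $\alpha_i\in I$, Eqs. (7) and (14) imply

$$|\eta_i(t)|\le C_5\varepsilon+C_5\big[\theta+(\ln N)^{-1/2}+N^{-1}\big]\delta .$$

Take $\theta=1/(8C_5)$. Take $N_0$ so that $C_5[(\ln N_0)^{-1/2}+N_0^{-1}]\le1/8$, and require $M\ge4C_5$. Then $E\le\delta/2$ as long as the solution is controlled.

For $N<N_0$, Eq. (9) gives $E\le\sqrt{N_0}\,C_1\varepsilon\le\delta/2$ on every admissible graph, provided $M\ge2C_1\sqrt{N_0}$.

In both cases $E$ cannot reach $\delta$ for a first time. The solution is therefore bounded and controlled for all time. ∎

### Proof of Theorem 2

**Part (a).** We adapt the classical argument that linear instability implies nonlinear instability [12]. Write $\beta=\beta(\alpha)$. By Eq. (3),

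$$e^{\beta t}\le\mathcal A_\alpha(t)\le Ce^{3\beta t/2}.$$

For large $T_1$, choose $s_0\in\Gamma$ and a unit vector $v$ with $|\Phi_\alpha(T_1,s_0)v|\ge e^{\beta T_1}$. Let $T$ maximize $e^{-7\beta t/8}|\Phi_\alpha(t,s_0)v|$ on $[0,T_1]$. Then $G:=|\Phi_\alpha(T,s_0)v|\ge e^{\beta T_1/8}$.

Put $\zeta=6cv/G$, and take $T_1$ so large that $|\zeta|\le\varepsilon$. The linear solution $\ell(t)=\Phi_\alpha(t,s_0)\zeta$ satisfies

$$|\ell(T)|=6c,\qquad |\ell(t)|\le6c\,e^{-7\beta(T-t)/8}\quad(t\le T).$$

Now consider the driven oscillator

$$\dot y=F_0(y)-\alpha H(y-\phi^ts_0),\qquad y(0)=s_0+\zeta,$$

and set $u=y-\phi^ts_0$. As long as $|u(t)|\le12c\,e^{-7\beta(T-t)/8}$,

$$|u(t)-\ell(t)|\le Cc^2\int_0^te^{3\beta(t-t')/2}e^{-7\beta(T-t')/4}\,dt'\le C'c^2e^{-7\beta(T-t)/8}.$$

Fix $c$ small, with $C'c\le3$. The assumed bound then persists up to time $T$, and $|u(T)|\ge3c$.

Start the network from $s_0$, with the kick $\zeta$ at node $n$ only. Put

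$$f(t)=|x_n-y|+\max_{m\ne n}|x_m-\phi^ts_0| .$$

Node $n$ acts on each other node with strength at most $K\le\omega$, and $Kk_{\max}\le\alpha_+$. Hence $f(t)\le C\omega(1+t)+C\int_0^tf$ while $f\le1$. For small $\omega$ we get $f(T)<c$. Thus $|x_n(T)-x_m(T)|>2c$ for $m\ne n$, and $E(T)>c$.

**Part (b).** Let $P$ be the periodic orbit. For an equilibrium, omit the phase coordinate below and put $\vartheta=t$. We choose a small tube radius $\varrho$, and then $c,\varepsilon\ll\varrho$.

Suppose that every $\varepsilon$-start gives $E\le c$ for all time. Every mean trajectory then has defect at most $C(c^2+\varepsilon)$, and all solutions are uniformly bounded by Lemma 1.

*Some mean trajectory stays near $P$.* Use Floquet coordinates $(\vartheta,y_u,y_s)$ near $P$, on a double cover if necessary. In the tube $|y_u|,|y_s|\le\varrho$, the mean satisfies

$$\dot\vartheta=1+O(\varrho),\qquad \dot y=Ry+O(\varrho^2+c^2+\varepsilon),$$

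where $R$ is hyperbolic. In adapted norms, $|y_s|$ strictly decreases on $|y_s|=\varrho$, and $|y_u|$ strictly increases on $|y_u|=\varrho$.

Take $\zeta=0$, and vary $s_0$ so that the initial mean ranges over the ball $\vartheta=0$, $y_s=0$, $|y_u|\le\varrho$. If all these means left the tube, the value of $y_u$ at exit would continuously retract the ball onto its boundary. This is impossible (Ważewski's principle). If there are no unstable directions, no exit is possible at all. So there is a solution $x$ whose mean remains in the tube.

*A kick at node $n$ grows.* Let $\tilde x$ start from the same state with an additional kick $\varepsilon v$ at node $n$, where $v$ is a unit vector. Put $u_m=\tilde x_m-x_m$.

On a fixed interval $[0,T]$, Gronwall's inequality gives $\max_{m\ne n}|u_m|\le C_T\omega$, where $C_T$ depends on $T$. Since both solutions have $E\le c$, it follows that $|u_n|\le5c$ for small $\omega$. Consequently,

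$$\dot u_n=[DF_0(P(\vartheta))-\alpha H+O(\varrho)]u_n+O(C_T\omega). \tag{15}$$

Choose $\lambda>0$ below the largest Floquet exponent of Eq. (2) and different from all the others. Apply the Floquet transformation of Eq. (2), and split the new variable as $w=w_++w_-$ according to exponents above and below $\lambda$. In adapted norms, $V=|w_+|^2-|w_-|^2$ satisfies

$$dV/d\vartheta\ge2\lambda V+(\lambda_1-C\varrho)|w|^2$$

along the homogeneous part of Eq. (15), for a fixed $\lambda_1>0$. Take $\varrho$ with $C\varrho\le\lambda_1$, and take $v$ with $w_-=0$.

The homogeneous solution then has norm at least $\varepsilon e^{\lambda T/2}/C$ at time $T$. Choose $T$ so that this exceeds $7c$. Then choose $\omega$ so that the forcing contributes less than $c$. This contradicts $|u_n(T)|\le5c$. ∎

### Proof of the Corollary

For $Np\ge\ln N$, there is a constant $C$ such that $\|A-\mathbb EA\|\le C\sqrt{Np}$ with probability tending to one [13]. For a unit vector $v$ of zero mean,

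$$v^TLv=\sum_nk_nv_n^2-v^T(A-\mathbb EA)v+p .$$

Combining this with the Rayleigh quotient in Eq. (8) gives

$$k_{\min}-C\sqrt{\bar k}\le\gamma_2\le\frac{N}{N-1}k_{\min},\qquad \gamma_N\le k_{\max}+C\sqrt{\bar k}+1 .$$

For $\bar k\ge b\ln N$ with $b>1$, Chernoff's bound places all degrees between two positive multiples of $\bar k$, with probability tending to one. Hence $K\to0$, $Kk_{\min}\to\sigma$, and $K\gamma_N\le C\sigma$.

If $\beta(\sigma)>0$, Theorem 2 applies at a node of minimum degree. If $\beta(\sigma)<0$ and $H=\mathbb 1$, Theorem 1 applies with $I=[\sigma,C\sigma]$.

If $\bar k/\ln N\to\infty$, all degrees are $(1+o(1))\bar k$, so $K\gamma_N\to\sigma$. By Eq. (3), the condition $\beta<0$ is open in $\alpha$. Theorem 1 then applies for any $H$, with a small interval around $\sigma$. ∎

### Proof of Theorem 3

*Two uncoupled oscillators separate.* The periodic orbit continues to hyperbolic orbits $P_\mu$. Choose $\mu^\pm$ of norm $\varepsilon/2$, pointing along and against the gradient of the period. For small $\varepsilon$, the two periods differ. Let $y^\pm(t)$ be the uncoupled solutions with these parameters, starting from the same point $s_0\in P_{\mu^+}$.

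There is $c>0$, independent of $\varepsilon$, such that $|y^+(T)-y^-(T)|>4c$ at some time $T$. Otherwise $y^-$ would remain in a fixed small neighborhood of the orbit. By the stable manifold theorem, it would converge to $P_{\mu^-}$. The phases of $y^+$ and $y^-$ would then advance at different mean rates, which is impossible for two curves that stay within $4c$ of each other.

*Two patches imitate these oscillators.* Suppose that all nodes within graph distance $r$ of a node $n^+$ have mismatch within $\omega$ of $\mu^+$. Suppose the same for a node $n^-$ and $\mu^-$. Start every node at $s_0$, and assume that $E\le c$ on $[0,T]$. For small $c$, all states are bounded by Lemma 1.

Let $f_j(t)$ be the maximum of $|x_m-y^+|$ over nodes within distance $j$ of $n^+$. Since $Kk_{\max}\le\alpha_+$,

$$f_j(t)\le C\omega T+C\int_0^tf_{j+1}\quad(j\le r),\qquad f_{r+1}\le C .$$

Iteration gives

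$$f_0(T)\le C\omega Te^{CT}+C\frac{(CT)^{r+1}}{(r+1)!}.$$

This is less than $c$ for suitable $\omega<\varepsilon/2$ and $r$, both independent of $N$. The same estimate holds at $n^-$. Thus $|x_{n^+}(T)-x_{n^-}(T)|>2c$, which contradicts $E(T)\le c$.

*Such patches exist.* A mismatch falls within $\omega$ of either chosen value with a fixed probability $q>0$. A ball of radius $r$ has at most $(k_{\max}+1)^r$ nodes, and there are at least $N/(k_{\max}+1)^{2r}$ disjoint balls.

In case (a), two disjoint balls need only $N^{o(1)}$ oscillators. With probability tending to one, at least $qN/2$ oscillators of each kind are available to fill them.

In case (b), there are $N^{1-o(1)}$ disjoint balls. Each is independently a patch of a prescribed kind with probability at least $q^{(k_{\max}+1)^r}\ge N^{-o(1)}$. Both kinds therefore occur with probability tending to one. ∎

## References

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

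[2] P. Ashwin, J. Buescu and I. Stewart, Phys. Lett. A **193**, 126 (1994); Nonlinearity **9**, 703 (1996).

[3] J. G. Restrepo, E. Ott and B. R. Hunt, Phys. Rev. E **69**, 066215 (2004).

[4] C. González-Tokman and B. R. Hunt, Nonlinearity **22**, 2607 (2009).

[5] G. Tirabassi, R. de Palma Aristides, C. Masoller and D. J. Gauthier, *Bubbling in oscillator networks*, arXiv:2504.07374.

[6] J. Sun, E. M. Bollt and T. Nishikawa, EPL **85**, 60011 (2009).

[7] T. Pereira, J. Eldering, M. Rasmussen and A. Veneziani, Nonlinearity **27**, 501 (2014); arXiv:1304.7679.

[8] D. M. N. Maia, T. Pereira and E. E. N. Macau, *Persistence of network synchronization under nonidentical coupling functions*, arXiv:1511.08065.

[9] D. Sclosa and M. Tanzi, *Action convergence of nonlinear operators and coupled dynamics on graph limits*, arXiv:2611.40918.

[10] Y. Zhong and N. Boumal, SIAM J. Optim. **28**, 989 (2018); E. Abbe, J. Fan, K. Wang and Y. Zhong, Ann. Statist. **48**, 1452 (2020).

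[11] A. Eden, C. Foias, B. Nicolaenko and R. Temam, *Exponential Attractors for Dissipative Evolution Equations* (Wiley/Masson, 1994).

[12] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 5.1.

[13] J. Lei and A. Rinaldo, Ann. Statist. **43**, 215 (2015), Theorem 5.2.
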